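\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Slo}{\mathrm{Slope}F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_\tau}

\title{Bounded weak solutions in any dimension for a cross-diffusion system obtained by convex relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

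\begin{abstract}
\noindent
We study the Wasserstein gradient flow of the convex relaxation of $\int\rho\log\rho+\mu\log\mu+\rho\mu$. For data of finite energy, Ducasse, Santambrogio and Yolda\c{s} constructed curves satisfying an energy dissipation inequality, and showed in dimension one that they solve the corresponding cross-diffusion system. We prove the missing chain rule in every dimension, on every Lipschitz domain, and for every curve with finite action and finite integrated slope. We then show that all weak solutions are bounded by $C\max\{1,t^{-d/2}\}$, and obtain global weak solutions starting from an arbitrary pair of probability measures. In this generality, solutions are not unique.
\end{abstract}

\section{Introduction}

Two populations which diffuse in a bounded domain $\Om\subset\R^d$ and repel each other can be described by
\begin{equation}\label{original}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla\mu),\qquad
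\partial_t\mu=\Delta\mu+\nabla\cdot(\mu\nabla\rho),
\end{equation}
with no flux through $\partial\Om$. This model of territorial competition, see \cite{BRYZ}, is parabolic only where $\rho\mu<1$. Formally, it is the Wasserstein gradient flow of $\int f_0(\rho,\mu)$, where $f_0(a,b)=a\log a+b\log b+ab$.

\medskip
Since $f_0$ is not convex, this functional is not lower semi-continuous, and the JKO scheme \cite{JKO} cannot be applied to it. Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} therefore replaced $f_0$ by its convex envelope $f$. The gradient flow of $F(\rho,\mu)=\int f(\rho,\mu)$ reads
\begin{equation}\label{system}
\partial_t\rho=\nabla\cdot\big(\rho\nabla f_a(\rho,\mu)\big),\qquad
\partial_t\mu=\nabla\cdot\big(\mu\nabla f_b(\rho,\mu)\big).
\end{equation}
The quadrant $\R_+^2$ splits into a region $B$ where $f=f_0$, and a region $A$ where $f$ depends only on $a+b$. In $A$ the ratio $\rho/\mu$ is merely transported, so the two densities need not have any Sobolev regularity.

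\medskip
The main theorem of \cite{DSY} (Theorem 4.3 there, proved on convex domains) starts from a datum with $F(\rho_0,\mu_0)<\infty$. It produces solutions of the continuity equations $\partial_t\rho+\nabla\cdot(\rho v)=0$ and $\partial_t\mu+\nabla\cdot(\mu w)=0$ which satisfy the \emph{Energy Dissipation Inequality} (EDI)
\begin{equation}\label{EDI}
F(\rho_T,\mu_T)+\frac12\int_0^T\!\!\int_\Om\big(\rho|v|^2+\mu|w|^2\big)+\frac12\int_0^T\Slo(\rho_t,\mu_t)\dd t\le F(\rho_0,\mu_0),
\end{equation}
where $\Slo=\int\rho|\nabla f_a|^2+\mu|\nabla f_b|^2$. To pass from \eqref{EDI} to \eqref{system}, one needs a chain rule for $t\mapsto F(\rho_t,\mu_t)$. In \cite{DSY} this rule is reduced to an inequality for convolutions, which is proved for $d=1$ and reported to be false for $d\ge2$. The solvability of \eqref{system} for $d\ge 2$ is thus left open there, as are $L^\infty$ bounds in any dimension. We are not aware of later work on these questions.

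\medskip
We answer both, and we remove the assumptions on the initial datum and on the convexity of the domain. Let $d\ge1$, let $\Om$ be any bounded Lipschitz domain, and write $S=\rho+\mu$. Our results are as follows.
\begin{itemize}
\item The chain rule holds along every curve for which the two integrals in \eqref{EDI} are finite (Theorem \ref{th:chain}). The additional condition $\sqrt S\in L^2_tH^1_x$ of \cite{DSY} is not needed.
\item \textbf{For every pair of probability measures $(\rho_0,\mu_0)$, System \eqref{system} has a global weak solution.} If $F(\rho_0,\mu_0)<\infty$, then weak solutions and EDI solutions are the same, they satisfy \eqref{EDI} with equality, and they include all limits of the JKO scheme (Theorems \ref{th:JKO} and \ref{th:main}).
\item Every weak solution satisfies
\[
\|S_t\|_{L^\infty}\le C(\Om)\max\{1,t^{-d/2}\}\qquad\text{and}\qquad \|S_t\|_{L^\infty}\le\|S_0\|_{L^\infty}+2
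\]
(Theorems \ref{th:bound} and \ref{th:main}). The exponent $d/2$ is optimal.
\item In every dimension, some singular initial data give rise to infinitely many weak solutions (Proposition \ref{prop:nonunique}).
\end{itemize}
We do not settle uniqueness for data of finite energy.

\medskip
Our chain rule rests on difference quotients in time and on convexity, an idea of Alt and Luckhaus \cite[Lemma 1.5]{AL}. Their argument needs a flux in $L^2$, which is not available for unbounded densities. We cut the test function off where a time average of the pressure is large, and we prove that the set on which this causes an error has measure $o(\tau)$, where $\tau$ is the time step. For a single density, a chain rule without geodesic convexity was obtained by Caillet and Santambrogio \cite{CS} under an additional Sobolev bound. For systems driven by the sum alone, Jacobs \cite{Jac} used the energy dissipation relation and convex duality to construct weak solutions.

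\medskip
The $L^\infty$ bound comes from a family of invariant regions. Their shape in $B$, namely $|\sqrt a-\sqrt b|\le k$, is suggested by the criterion of Chueh, Conley and Smoller \cite{CCS}. To treat weak solutions, we construct convex Lyapunov functions which vanish on these regions. As for the entropies of a $2\times2$ system of conservation laws \cite{Lax}, they solve a linear hyperbolic equation, here with Cauchy data on $\partial A$. An infinite family of Lyapunov functions was used by Lauren\c{c}ot and Matioc \cite{LM} to construct bounded solutions of a different cross-diffusion system. Finally, non-uniqueness has recently been found for systems driven by the sum in which the two species have different drifts \cite{CJSY,EP}. Our example has no drift and relies on the singularity of the datum.

\paragraph{Organization of the paper}
Section \ref{sec:slope} recalls the form of $f$, defines the slope and proves its lower semi-continuity. Section \ref{sec:chain} contains the chain rule, which Section \ref{sec:JKO} applies to data of finite energy. The Lyapunov functions and the $L^\infty$ bound are in Section \ref{sec:bound}. Section \ref{sec:measure} deals with general data.

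\section{The convexification and its slope}\label{sec:slope}

Throughout, $\Om$ is bounded, open, connected and Lipschitz. We write $u=(\rho,\mu)$ for the elements of the compact space $X=\mathcal P(\overline\Om)^2$, endowed with the distance $W$ whose square is the sum of the two squared distances $W_2$. We set $F(u)=\int_\Om f(u)$ if $u$ is absolutely continuous, and $F(u)=+\infty$ otherwise. This functional is lower semi-continuous and bounded from below. A function of $(a,b)$ and its composition with $u$ are often denoted by the same letter.

\subsection{The function \texorpdfstring{$f$}{f}}

We take the following facts from \cite[Section 2]{DSY}. For $s>2$, let $\alpha(s)<\beta(s)$ be determined by
\[
\alpha+\beta=s,\qquad \log\alpha+\beta=\log\beta+\alpha .
\]
Set $\alpha(2)=\beta(2)=1$ and $\pi=\alpha\beta$. We call the segment joining $(\alpha(s),\beta(s))$ to $(\beta(s),\alpha(s))$ a \emph{tie segment}. The set $A$ is the union of the tie segments, and $B=\R_+^2\setminus A$. Then $f=f_0$ on $\overline B$ and $f=\tilde f(a+b)$ on $A$, where $\tilde f=f_0(\alpha,\beta)$. Moreover $f\in C^1((0,\infty)^2)$, and there is $r_0>0$ such that, for $s>2$,
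\begin{equation}\label{pi}
\pi<1,\qquad \pi'=-\pi\,\frac{s-2}{s-2\pi}\in[-\pi,0],\qquad r_0\le s\tilde f''(s)=1+\pi'(s)\le1 .
\end{equation}

The equation for $\alpha$ and $\beta$ says that their logarithmic mean $L(a,b)=\int_0^1a^tb^{1-t}\dd t$ equals $1$. Since $L$ is concave and symmetric, $A=\{L\ge1\}$. In particular $A$ is convex and $A+\R_+^2\subset A$. Also $ab<1$ on $B$, and $ab$ stays away from $1$ on $\overline B$ outside any neighborhood of $(1,1)$.

Set $S=a+b$. Let $P=ab$ on $B$ and $P=\pi(S)$ on $A$, and define the \emph{pressure} $\Pi=S+P$. We have
\begin{equation}\label{basic}
0\le P\le1,\qquad \mathrm d\Pi=a\dd f_a+b\dd f_b,\qquad S\log (S/2)\le f\le S\log S+1 .
\end{equation}
Since $\nabla f$ blows up on the axes, we work with
\[
E=(E_1,E_2):=\big(e^{(f_a-1)/2},\,e^{(f_b-1)/2}\big).
\]
On $\overline B$ we have $E=(\sqrt a\,e^{b/2},\sqrt b\,e^{a/2})$, which also defines $E$ on the axes. On $A$ we have $E_1=E_2=\sqrt\beta\,e^{\alpha/2}=\sqrt\alpha\,e^{\beta/2}$. Hence
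\begin{equation}\label{Ebounds}
a\le E_1^2\le a\,e^S,\qquad b\le E_2^2\le b\,e^S .
\end{equation}

\begin{lemma}\label{lem:E}
The map $E:\R_+^2\to\R_+^2$ is continuous, proper and onto. Its fibers are the tie segments and the points of $B$. A continuous function $\Phi$ which is constant on each tie segment is a continuous function of $E$. It is a locally Lipschitz function of $E$ in each of the following cases:
\begin{enumerate}[label=\roman*.]
\item $\Phi$ is locally Lipschitz in $(\sqrt a,\sqrt b)$, and near $(1,1)$ it is a Lipschitz function of $E$ (for instance a constant);
\item $\Phi=\sqrt\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity and properness are clear from the formulas. The function $f$ is convex, superlinear, and has infinite slope on the axes, so $\nabla f$ maps $(0,\infty)^2$ onto $\R^2$. Also, $E$ maps each half-axis bijectively onto itself. If $\nabla f$ takes the same value at two points, then $f$ is affine between them, which only happens inside a tie segment. This proves the assertions on fibers and on continuous functions.

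For $a>b$, the inequality $L<1$ means $ae^b>be^a$. Thus $E$ is a homeomorphism from each half $\overline B\cap\{\pm(a-b)\ge0\}$ onto the sector $\{\pm(E_1-E_2)\ge0\}$. In the variables $(\sqrt a,\sqrt b)$ it is smooth, with Jacobian $e^{S/2}(1-ab)$. Its inverse is therefore smooth up to the boundary, except at $E(1,1)$. This gives case i. Finally, \eqref{basic} and \eqref{Ebounds} give $|\mathrm d\sqrt\Pi|\le|\mathrm dE|$ in each sector.
\end{proof}

\subsection{The slope}

\begin{definition}\label{def:slope}
Let $\mathcal K$ be the set of absolutely continuous $u\in X$ such that $\Phi(u)\in H^1(\Om)$ whenever $\Phi$ is a Lipschitz function of $E$ which is constant outside a compact set. For $u\in\mathcal K$, the locality of Sobolev gradients defines $\nabla E(u)$ almost everywhere, and we set
\[
G=(G_1,G_2)=(\sqrt\rho\,\nabla f_a,\sqrt\mu\,\nabla f_b):=\Big(\frac{2\sqrt\rho}{E_1}\nabla E_1,\ \frac{2\sqrt\mu}{E_2}\nabla E_2\Big),\qquad \Slo(u):=\int_\Om|G|^2,
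\]
with $G_i=0$ where $E_i=0$. For $u\notin\mathcal K$ we set $\Slo(u)=+\infty$.
\end{definition}

Write $r=\sqrt\rho$, $m=\sqrt\mu$ and $\kappa=rm$. On $\{u\in B\}$, the pair $(r,m)$ is a smooth function of $E$. On $\{u\in A,\ S>2\}$, the sum $S$ is a smooth function of $E_1$, and $\nabla E_1=\nabla E_2$ a.e. This defines $\nabla r,\nabla m$ on the first set and $\nabla S$ on both, and the usual rules of calculus apply. On $\{u=(1,1)\}$ we have $\nabla E=0$ a.e., and we set all gradients equal to zero. We find
\begin{equation}\label{G}
\begin{aligned}
G&=2\,(\nabla r+\kappa\nabla m,\ \nabla m+\kappa\nabla r)&&\text{on }\{u\in B\},\\
G&=\tilde f''(S)\,(\sqrt\rho\,\nabla S,\ \sqrt\mu\,\nabla S)&&\text{on }\{u\in A\}.
\end{aligned}
\end{equation}
Consequently, for every neighborhood $N$ of $(1,1)$,
\begin{equation}\label{away}
|\nabla r|+|\nabla m|\le C_N|G|\ \text{ on }\{u\in B\setminus N\},\qquad
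|\nabla S|\le C_N\sqrt S\,|G|\ \text{ on }\{u\notin N\}.
\end{equation}
By \eqref{basic} and \eqref{Ebounds}, we also have
\begin{equation}\label{gradPi}
|\nabla E|\le e^{S/2}|G|,\qquad \nabla\Pi=\sqrt\rho\,G_1+\sqrt\mu\,G_2,\qquad |\nabla\sqrt\Pi|\le\tfrac12|G| .
\end{equation}
If the slope is finite, truncation gives $\sqrt\Pi\in H^1$. Then $F(u)<\infty$, by the Sobolev embedding.

In \cite{DSY} the slope is defined by the formulas \eqref{G} on a class $\mathcal H$. This class consists of the pairs such that $\sqrt S\in H^1$ and $\eta(u)\in H^1$ for all Lipschitz $\eta$ with compact support in $B$. The next lemma shows that our results apply to the solutions of \cite{DSY}.

\begin{lemma}\label{lem:H}
If $u\in\mathcal H$ has finite slope in the sense of \cite{DSY}, then $u\in\mathcal K$ and the two slopes agree.
\end{lemma}

\begin{proof}
Let $g^2$ be the integrand of the slope of \cite{DSY}. Write $E_i^2=\lambda(S)+\Gamma_i$, where $\lambda$ and $\Gamma_i$ are locally Lipschitz and $\Gamma_i=0$ on $A$. Take $\theta\in C^\infty_c(\R)$ and $T_\ve(s)=\operatorname{sign}(s)(|s|-\ve)_+$. The function $\theta(S)T_\ve(\Gamma_i)$ is Lipschitz with compact support in $B$. Hence $\theta(S)\big(\lambda(S)+T_\ve(\Gamma_i)\big)$, evaluated at $u$, belongs to $H^1$. Its gradient is bounded by $C(g+|\nabla\sqrt S|)$, uniformly in $\ve$. Thus $\theta(S)E_i^2\in H^1$.

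By locality, $\nabla (E_i^2)$ is given by the usual formulas on $\{u\in B\}$ and on $\{u\in A\}$. In particular $|\nabla (E_i^2)|\le CE_i\,g$ where $S$ is bounded. So $\theta(S)(\ve+E_i^2)^{1/2}$ is bounded in $H^1$, and $\theta(S)E_i\in H^1$. This gives $u\in\mathcal K$, and both slopes are computed from \eqref{G}.
\end{proof}

The following extends \cite[Theorem 3.4]{DSY} from $\mathcal H$ to $X$.

\begin{prop}\label{prop:lsc}
The functional $\Slo$ is lower semi-continuous on $X$. Moreover, if $u^n\to u$ and $\Slo(u^n)$ is bounded, then $F(u^n)\to F(u)$.
\end{prop}

\begin{proof}
Let $u^n\to u$ with bounded slopes. We may pass to subsequences. By \eqref{gradPi}, $\sqrt{\Pi(u^n)}$ is bounded in $H^1$, and so is $\Phi(u^n)$ for each $\Phi$ as in Definition \ref{def:slope}. Hence $u^n\rightharpoonup u$ in $L^p$ for some $p>1$, and $E(u^n)$ converges a.e. to a finite limit $\bar E$. The distance from $u^n(x)$ to the fiber over $\bar E(x)$ tends to zero. This fiber is convex, so Mazur's lemma gives $E(u)=\bar E$. It follows that $u\in\mathcal K$. It also follows that $f(u^n)\to f(u)$ a.e., hence in $L^1$ by the $L^p$ bound.

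We have $G=0$ on $\{S=0\}$, and elsewhere
\[
|G|^2=\frac{|\nabla\Pi|^2}{S}+\frac{4e^{-S}}{S}\,\big|E_2\nabla E_1-E_1\nabla E_2\big|^2 .
\]
Indeed, the last term vanishes on $A$ and equals $\frac{\rho\mu}{S}|\nabla(f_a-f_b)|^2$ on $B$. By Egorov's theorem, $\{S(u)>0\}$ is exhausted, up to a null set, by sets on which $E(u^n)\to E(u)$ uniformly and $S(u)$ is bounded away from $0$ and $\infty$. On such a set the coefficients above converge uniformly and the gradients converge weakly in $L^2$. This proves the lower semi-continuity.
\end{proof}

\section{Differentiation properties}\label{sec:chain}

\begin{definition}
A continuous curve $u:[0,T]\to X$, together with velocities $(v,w)$, is \emph{admissible} if
\[
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \partial_t\mu+\nabla\cdot(\mu w)=0,\qquad
\int_0^T\Big(\Slo(u_t)+\int_\Om\rho|v|^2+\mu|w|^2\Big)\dd t<\infty .
\]
The equations are tested against $C^\infty_c((0,T)\times\R^d)$, which encodes the no-flux condition. We write $V=(\sqrt\rho\,v,\sqrt\mu\,w)$ and $J=(J_1,J_2)=(\rho v,\mu w)$.
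\end{definition}

This section is devoted to the chain rule.

\begin{theorem}\label{th:chain}
Along an admissible curve, $F(u_t)$ is finite for every $t$, and
\[
F(u_t)-F(u_s)=\int_s^t\!\!\int_\Om G\cdot V\qquad\text{for all }0\le s\le t\le T .
\]
\end{theorem}

Fix an admissible curve. The set $\mathcal T=\{t:F(u_t)<\infty\}$ has full measure. Let $h\in C^1(\R_+^2)$ be such that $Dh=(h_a,h_b)$ is a locally Lipschitz function of $E$, and put
\[
G^h:=\big(\sqrt\rho\,\nabla(h_a(u)),\ \sqrt\mu\,\nabla(h_b(u))\big).
\]
We say that $h$ \emph{satisfies the chain rule} if $G^h\in L^2$ and
\begin{equation}\label{chainh}
\int_\Om h(u_t)-\int_\Om h(u_s)=\int_s^t\!\!\int_\Om G^h\cdot V\qquad\text{for all }s,t\in\mathcal T .
\end{equation}
These functions form a vector space, which contains the affine functions. We fix a smooth $\chi:\R_+\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

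\subsection{Convex functions with compact support}

The first lemma is a form of the known density of smooth functions in a weighted Sobolev space whose weight has its square root in $H^1$ (compare \cite{CF}).

\begin{lemma}\label{lem:ibp}
Let $\sigma\in H^1(\Om)$ with $\sigma\ge1$. Let $\gamma\in L^1(\Om)$, and let $j$ be a vector field with $j/\sigma\in L^2(\Om)$. If $\int_\Om\gamma\varphi=\int_\Om j\cdot\nabla\varphi$ for all $\varphi\in C^\infty(\R^d)$, then the same holds for all $\varphi\in H^1\cap L^\infty$ with $\sigma\nabla\varphi\in L^2$.
\end{lemma}

\begin{proof}
Extend $\gamma$ and $j$ by zero. Extend $\sigma$ and $\varphi$ to $H^1_{\rm loc}(\R^d)$, keeping $\sigma\ge1$ and $\varphi$ bounded. For a standard mollifier $\eta_\ve$, set $\gamma_\ve=\gamma*\eta_\ve$, $j_\ve=j*\eta_\ve$ and $\sigma_\ve=(\sigma^2*\eta_\ve)^{1/2}$. The Cauchy--Schwarz inequality gives
\[
|j_\ve/\sigma_\ve|^2\le|j/\sigma|^2*\eta_\ve,\qquad |\nabla\sigma_\ve|^2\le|\nabla\sigma|^2*\eta_\ve .
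\]
Together with convergence in measure, this implies $j_\ve/\sigma_\ve\to j/\sigma$ and $\nabla\sigma_\ve\to\nabla\sigma$ in $L^2_{\rm loc}$. We test $\gamma_\ve=-\nabla\cdot j_\ve$ with $\varphi\,\chi(\sigma_\ve/R)$ and let $\ve\to0$:
\[
\int_\Om\gamma\varphi\,\chi\Big(\frac\sigma R\Big)=\int_\Om\chi\Big(\frac\sigma R\Big)\,j\cdot\nabla\varphi+\int_\Om\varphi\,\frac\sigma R\chi'\Big(\frac\sigma R\Big)\,\frac j\sigma\cdot\nabla\sigma .
\]
As $R\to\infty$, the last integral tends to zero by dominated convergence.
\end{proof}

\begin{prop}\label{prop:convex}
Let $h\in C^1(\R_+^2)$ be convex with compact support, and assume that $Dh$ is a Lipschitz function of $E$. Then $h$ satisfies the chain rule.
\end{prop}

\begin{proof}
Note that $h\ge0$, and that $Dh(u)\in L^2_tH^1_x$ by \eqref{gradPi}. By time reversal, it suffices to prove the inequality ``$\le$'' in \eqref{chainh} for $s<t$. We may take $s=0$ and $t=T$. For $\tau>0$ and a function $\varphi$ on $(0,T)\times\Om$, let
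\[
\av\varphi(t)=\frac1\tau\int_{(t-\tau)_+}^t\varphi(t')\dd t',\qquad \sigma=\sqrt{1+\Pi},\qquad\sigma_\tau=\sqrt{1+\av\Pi}.
\]
Then $\sigma\in L^2_tH^1_x$ and $|J_1|+|J_2|\le\sigma|V|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\nabla\sigma_\tau|^2\le\av{|\nabla\sigma|^2},\qquad \av{|J_1|+|J_2|}\le\sigma_\tau\av{|V|^2}^{1/2}.
\end{equation}
Hence the families $|\nabla\sigma_\tau|^2$ and $\av{|V|^2}$ are equi-integrable on $(0,T)\times\Om$ as $\tau\to0$. Moreover $\sigma_\tau$, $\nabla\sigma_\tau$ and $\av J$ converge in measure to $\sigma$, $\nabla\sigma$ and $J$. Choose $R\ge1$ such that $1+\Pi<R^2$ on the support of $h$.

\medskip
\noindent\textbf{Step 1. The set $N_\tau=\{\sigma\le R,\ \sigma_\tau\ge6R\}\subset(0,T)\times\Om$ has measure $o(\tau)$.}
The continuity equations give, for a.e. $t$ and with the no-flux condition,
\[
\gamma_\tau(t):=\frac1\tau\int_{(t-\tau)_+}^t(S_{t'}-S_t)\dd t'=-\nabla\cdot j_\tau(t),\qquad\text{where }|j_\tau|\le\tau\av{|J_1|+|J_2|}.
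\]
By Lemma \ref{lem:ibp}, applied with the weight $\sigma_\tau(t)$, we may test this identity with
\[
\varphi=\chi\Big(\frac\sigma R\Big)\Big(1-\chi\Big(\frac{\sigma_\tau}{3R}\Big)\Big)\frac1{\sigma_\tau}\ge0 .
\]
Both $\varphi$ and $\nabla\varphi$ vanish outside $N'_\tau=\{\sigma\le2R,\ \sigma_\tau\ge3R\}$, and $\sigma_\tau|\nabla\varphi|\le C(|\nabla\sigma|+|\nabla\sigma_\tau|)$. Since $\Pi-1\le S\le\Pi$, on $N_\tau'$ we have
\[
\gamma_\tau\ge\av S-S\ge\sigma_\tau^2-2-4R^2\ge\sigma_\tau^2/3 .
\]
Thus $\gamma_\tau\varphi\ge\ind_{N_\tau}$. Using \eqref{CS}, we get
\[
|N_\tau|\le C\tau\iint_{N'_\tau}\big(|\nabla\sigma|+|\nabla\sigma_\tau|\big)\av{|V|^2}^{1/2}.
\]
The integrands are equi-integrable and $|N'_\tau|\to0$, which proves the claim.

\medskip
\noindent\textbf{Step 2. The convexity inequality.}
Set $\theta_\tau=\chi(\sigma_\tau/(6R))$ and $u_t^-=u_{(t-\tau)_+}$. Since $h$ is convex and non-negative,
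\[
h(u)-h(u^-)\le\theta_\tau\big(h(u)-h(u^-)\big)+(1-\theta_\tau)h(u)\le\theta_\tau Dh(u)\cdot(u-u^-)+\|h\|_{L^\infty}\ind_{N_\tau}.
\]
We have $u-u^-=-\tau\nabla\cdot\av J$, and Lemma \ref{lem:ibp} allows us to test this with $\theta_\tau Dh(u)$. Integrating, and using Step 1, we obtain
\[
\frac1\tau\int_{T-\tau}^T\int_\Om h(u_t)-\int_\Om h(u_0)\le\int_0^T\!\!\int_\Om\nabla\big(\theta_\tau Dh(u)\big)\cdot\av J+o(1).
\]
By \eqref{CS}, the integrand on the right is bounded by $C(|\nabla Dh(u)|+|\nabla\sigma_\tau|)\av{|V|^2}^{1/2}$, so it is equi-integrable. Since $\chi(\sigma/(6R))Dh(u)=Dh(u)$, it converges in measure to $\nabla(Dh(u))\cdot J=G^h\cdot V$. On the left we use the weak lower semi-continuity of convex integral functionals. The inequality follows.
\end{proof}

\subsection{Removing the restrictions on \texorpdfstring{$h$}{h}}

Let $\zeta_1$ be smooth, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Let $\zeta_2\in C_c^\infty((0,\infty)^2)$ be equal to $1$ on an open set $O$ containing $A\cap\{S\le4\}$. We set $\zeta=\zeta_1(S)^2\zeta_2$.

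\begin{lemma}\label{lem:three}
The following functions satisfy the chain rule:
\begin{enumerate}[label=\roman*.]
\item every $h\in C^{1,1}(\R_+^2)$ with compact support in $B$;
\item $h=\phi(S)$, where $\phi\in C^{1,1}$, $s|\phi''(s)|\le C$, and $\phi''=0$ on a neighborhood of $[0,2]$;
\item $h=\zeta f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $Dh$ is a locally Lipschitz function of $E$, by Lemma \ref{lem:E}.

\emph{Case i.} We use the triangle functions $T_{n,c}=(c-n_1a-n_2b)_+$ of \cite{DSY}, with $n_1,n_2>0$. The set $A$ is closed and convex, and $A+\R_+^2\subset A$. So each point of $B$ lies in $\{T_{n,c}>0\}$ for two such functions with compact support in $B$ and with non-parallel vectors $n$. The function $T_{n,c}^2$ is convex, with Hessian $2n\otimes n$ where it is positive. Hence, for every compact $K\subset B$, a finite sum of such squares gives a convex function $h_K\in C^{1,1}$ with compact support in $B$ and $D^2h_K\ge \mathrm{Id}$ on $K$. Take $K=\operatorname{supp}h$ and $C$ large. Proposition \ref{prop:convex} applies to $h_K$ and to $h+Ch_K$.

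\emph{Case ii.} Suppose first that $\phi''$ has compact support. Then $h$ is, up to an affine function, the difference of two functions to which Proposition \ref{prop:convex} applies. In general we replace $\phi''$ by $\phi''\ind_{[0,M]}$ and let $M\to\infty$. This is justified by dominated convergence, since $\sqrt S\,|\phi''(S)\nabla S|\le C|G|$ by \eqref{away}, and $|\phi(S)|\le C(1+S\log_+S)$.

\emph{Case iii.} On $O\cap\{S<3\}$ we have $\zeta f=f$, which is convex. On $O\cap\{3\le S\le4\}$, for $e\in\R^2$ and $\bar e=e_1+e_2$, we have
\[
D^2(\zeta f)[e,e]\ge\zeta_1^2\,D^2f[e,e]-C|\zeta_1|\,|\bar e|\,|Df\cdot e|-C\bar e^2\ge-C'\bar e^2 .
\]
The last inequality holds in $A$ because $|Df\cdot e|\le C|\bar e|$ there. It holds in $B$ by Young's inequality, because there $D^2f\ge c\,\mathrm{Id}$ for $3\le S\le4$. The rest of the support of $\zeta f$ lies in the compact set $K=\{S\le4\}\setminus O\subset B$. Let $\phi$ vanish on $[4,\infty)$ and satisfy $\phi''=C'\ind_{[3,4]}$. For large $C$, the function $\zeta f+\phi(S)+Ch_K$ is convex with compact support. We conclude by Proposition \ref{prop:convex} and the first two cases.
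\end{proof}

Functions which are singular on the axes are regularized by a translation, as in \cite[Section 5]{DSY}.

\begin{lemma}\label{lem:shift}
Let $h\in C(\R_+^2)\cap C^{1,1}_{\rm loc}((0,\infty)^2)$ vanish near $(1,1)$. Assume that $h$ is $C^2$ in the interior of $B$, that $h=\phi(S)$ on $A$ with $\phi\in C^2$, and that
\[
|h|\le C(1+S\log_+S),\qquad a|h_{aa}|+\sqrt{ab}\,|h_{ab}|+b|h_{bb}|\le C .
\]
Set $h^\ve(a,b)=h(a+\ve,b+\ve)$. For small $\ve>0$, the function $h^\ve$ satisfies the chain rule, and $|G^{h^\ve}|\le C|G|$ with $C$ independent of $\ve$. Moreover $\int h^\ve(u_t)\to\int h(u_t)$ for $t\in\mathcal T$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero to $[0,2]$. The function $h^\ve-\phi(S+2\ve)$ is $C^{1,1}$ and is supported in $\{L(a+\ve,b+\ve)\le1\}$, a compact subset of $B$. Hence $h^\ve$ satisfies the chain rule by Lemma \ref{lem:three}.

For small $\ve$, all the functions $h^\ve$ vanish on a fixed neighborhood $N$ of $(1,1)$. Suppose that $u\notin N$. If $u+(\ve,\ve)\in A$, then
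\[
|G^{h^\ve}|=\sqrt S\,|\phi''(S+2\ve)\nabla S|\le C|\nabla S|/\sqrt S .
\]
Otherwise $u\in B$, and
\[
|G_1^{h^\ve}|\le C\frac{\rho}{\rho+\ve}|\nabla r|+C\frac{\sqrt{\rho\mu}}{\sqrt{(\rho+\ve)(\mu+\ve)}}|\nabla m|,
\]
with a symmetric bound for $G_2^{h^\ve}$. In both cases \eqref{away} gives $|G^{h^\ve}|\le C|G|$. The last assertion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}]
Lemma \ref{lem:shift} applies to $h=(1-\zeta)f$. We claim that $G^{\zeta f}+G^{h^\ve}\to G$ a.e. On $\{u\in A\}$ this holds because $u+(\ve,\ve)\in A$. On $\{u\in B,\ \rho\mu>0\}$ it holds because $h$ is smooth. Near the axes $h=f_0$, and the claim follows from \eqref{G}, since $\nabla m=0$ a.e. on $\{\mu=0\}$ and $\nabla r=0$ a.e. on $\{\rho=0\}$.

We add the identities \eqref{chainh} for $\zeta f$ and $h^\ve$, and let $\ve\to0$. Dominated convergence gives the theorem for $s,t\in\mathcal T$. In particular $F(u_t)$ is bounded on the dense set $\mathcal T$, and lower semi-continuity yields $\mathcal T=[0,T]$.
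\end{proof}

\section{Existence of solutions with finite energy}\label{sec:JKO}

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{system} is a continuous curve $u:[0,\infty)\to X$ such that $\int_s^T\Slo(u_t)\dd t<\infty$ for all $0<s<T$, and
\[
\iint\rho\,\partial_t\varphi=\iint\sqrt\rho\,G_1\cdot\nabla\varphi,\qquad
\iint\mu\,\partial_t\varphi=\iint\sqrt\mu\,G_2\cdot\nabla\varphi
\]
for all $\varphi\in C_c^\infty((0,\infty)\times\R^d)$, the integrals being over $(0,\infty)\times\Om$. An \emph{EDI solution} on $[0,T]$ is an admissible curve which satisfies \eqref{EDI}.
\end{definition}

By Lemma \ref{lem:H}, the EDI solutions of \cite{DSY} are EDI solutions in this sense. A weak solution is admissible on each $[s,T]$ with $s>0$, and $V=-G$. Theorem \ref{th:chain} therefore gives the energy identity
\begin{equation}\label{energy}
F(u_t)+\int_s^t\Slo(u_{t'})\dd t'=F(u_s)<\infty\qquad(0<s<t).
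\end{equation}

\begin{theorem}\label{th:JKO}
An admissible curve is an EDI solution if and only if $V=-G$, that is, if and only if its velocities are those prescribed by \eqref{system}. In this case \eqref{EDI} is an equality.

If $F(u_0)<\infty$, the JKO scheme starting from $u_0$ converges along a subsequence of any sequence of time steps $\tau\to0$. Every limit is a weak solution, and an EDI solution on each $[0,T]$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:chain}, the left-hand side of \eqref{EDI} minus the right-hand side equals $\frac12\iint|V+G|^2$. This proves the first part. For the second part we follow \cite[Section 4]{DSY}, checking that the convexity of $\Om$ plays no role.

Given $\bar u\in X$ and $s>0$, let $u$ minimize $F+W^2(\cdot,\bar u)/(2s)$. By Kantorovich duality, $\frac12W_2^2(\cdot,\bar\rho)$ extends to a continuous convex function on $L^1$, whose subgradients at probability densities are Kantorovich potentials \cite[Proposition 7.17]{S15}. The same holds for $\bar\mu$. The sum rule for subdifferentials and Lagrange multipliers for the masses then provide Kantorovich potentials $\varphi_1,\varphi_2$ and constants $c_1,c_2$ such that
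\[
(c_1-\varphi_1/s,\ c_2-\varphi_2/s)\in\partial f(u)\quad\text{a.e.}
\]
Since $f$ has no subgradient on the axes, $\rho,\mu>0$ a.e., and this vector equals $\nabla f(u)$. The potentials are Lipschitz, so $E(u)$ is Lipschitz and $u\in\mathcal K$. By Brenier's theorem,
\begin{equation}\label{opt}
\Slo(u)=\frac1{s^2}\int_\Om\rho|\nabla\varphi_1|^2+\mu|\nabla\varphi_2|^2=\frac{W^2(u,\bar u)}{s^2}.
\end{equation}

Let $(u^k)$ be the JKO sequence with step $\tau$. For $0<s\le\tau$, let $\hat u_{k\tau+s}$ be the above minimizer with $\bar u=u^k$. De Giorgi's identity \cite[Theorem 3.1.4]{AGS} reads
\[
F(u^{k+1})+\frac{W^2(u^{k+1},u^k)}{2\tau}+\int_0^\tau\frac{W^2(\hat u_{k\tau+s},u^k)}{2s^2}\dd s=F(u^k).
\]
By \eqref{opt}, the integral equals $\frac12\int_{k\tau}^{(k+1)\tau}\Slo(\hat u_t)\dd t$. By \cite[Corollary 3.3.4]{AGS}, along a subsequence, $\hat u$ and the piecewise constant interpolation converge at every time to the same absolutely continuous curve $u$. Its metric speed $|u'|$ is bounded by the weak $L^2$ limit of the discrete speeds $W(u^{k+1},u^k)/\tau$. We sum over $k$ and use Fatou's lemma and Proposition \ref{prop:lsc}:
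\[
F(u_T)+\frac12\int_0^T|u'|^2\dd t+\frac12\int_0^T\Slo(u_t)\dd t\le F(u_0)\qquad\text{for every }T>0.
\]
Finally, \cite[Theorem 8.3.1]{AGS} provides velocities which solve the continuity equations in $\R^d$ and satisfy $\|V_t\|_{L^2}=|u'|(t)$. So $u$ is an EDI solution, and the first part applies.
\end{proof}

\section{An \texorpdfstring{$L^\infty$}{L-infinity} estimate}\label{sec:bound}

The invariant regions are the sublevel sets of
\[
Y:=\big(S-2\sqrt P\big)^{1/2}=
\begin{cases}
|\sqrt a-\sqrt b|&\text{on }\overline B,\\
\sqrt{\beta(S)}-\sqrt{\alpha(S)}&\text{on }A.
\end{cases}
\]
Note that $S-2\le Y^2\le S$. On $A$, \eqref{pi} gives $1\le \mathrm d(Y^2)/\mathrm dS\le2$. Hence $Y$ is non-decreasing along rays from the origin. Moreover, along rays and also on $A$,
\begin{equation}\label{YLip}
\mathrm dY/\mathrm d\sqrt S\le C(k_0)\qquad\text{where }Y\ge k_0>0 .
\end{equation}

\begin{theorem}\label{th:bound}
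There is a constant $C=C(\Om)$ such that every weak solution satisfies
\[
\|S_t\|_{L^\infty}\le C\max\{1,t^{-d/2}\}\qquad\text{for all }t>0 .
\]
Moreover, $t\mapsto\|Y(u_t)\|_{L^\infty}$ is non-increasing on $(0,\infty)$. The same is true on $[0,\infty)$ if $\int_0^1\Slo(u_t)\dd t<\infty$.
\end{theorem}

\subsection{A family of Lyapunov functions}

\begin{prop}\label{prop:entropy}
Let $k\ge k_0>0$ and $0<\delta\le k$, and set $q=(Y-k-2\delta)_+$. There is a continuous function $h$ on $\R_+^2$ such that
\begin{equation}\label{hbounds}
c\,\frac\delta k\,q^2\le h\le2S\log_+\Big(\frac S{k^2}\Big)\ind_{\{Y>k\}},
\end{equation}
and such that every weak solution satisfies
\begin{equation}\label{hineq}
\int_\Om h(u_t)+c\,\frac\delta k\int_s^t\!\!\int_\Om|\nabla q(u)|^2\le\int_\Om h(u_s)
\end{equation}
whenever $0\le s<t$ and $\int_s^t\Slo<\infty$. The constant $c>0$ depends only on $k_0$.
\end{prop}

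\begin{proof}
We look for a convex function $h$ with $ah_{aa}=bh_{bb}$ in $B$, which depends only on $S$ in $A$. By symmetry we work in $\{a>b\}$, with the coordinates
\[
y=\sqrt a-\sqrt b,\qquad z=\sqrt a+\sqrt b,\qquad\kappa=\sqrt{ab}=\tfrac14(z^2-y^2).
\]
In terms of $D=\beta-\alpha$ we have $\alpha=D/(e^D-1)$ and $\beta=De^D/(e^D-1)$. So $\partial A$ is given by $y^2=D\tanh(D/4)$ and $z^2=D\coth(D/4)$. It is the graph $z=Z(y)$ of an increasing function with $Z(0)=2$, and $B\cap\{a>b>0\}$ becomes $\{0<y<z<Z(y)\}$. Fix a smooth $\theta:\R_+\to[0,1]$ with $\theta=0$ on $[0,k]$ and $\theta=1$ on $[k+\delta,\infty)$.

\medskip
\noindent\textbf{Step 1. A hyperbolic system with a comparison principle.}
On $\{k\le y<z\le Z(y)\}$ we solve
\begin{equation}\label{tele}
\partial_zU_-=\frac z{4\kappa}(U_--U_+),\qquad \partial_yU_+=\frac y{4\kappa}(U_--U_+),
\end{equation}
with $U_\pm=\theta(y)(1\pm\kappa)$ on $\{z=Z(y)\}$ and $U_\pm=0$ on $\{y=k\}$. Let $y_*(z)$ be the smallest $y'\ge k$ with $Z(y')\ge z$. After division by $\sqrt\kappa$, the system becomes
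\begin{align*}
\frac{U_-}{\sqrt\kappa}(y,z)&=\frac{U_-}{\sqrt\kappa}(y,Z(y))+\int_z^{Z(y)}\frac{z'\,U_+}{4\kappa^{3/2}}(y,z')\dd z',\\
\frac{U_+}{\sqrt\kappa}(y,z)&=\frac{U_+}{\sqrt\kappa}(y_*(z),z)+\int_{y_*(z)}^y\frac{y'\,U_-}{4\kappa^{3/2}}(y',z)\dd y' .
\end{align*}
Both integrals involve only points with a larger value of $z-y$. On each compact set $\{z-y\ge\ve\}$ this is a Volterra system in the variable $z-y$, with bounded positive kernels. Picard iteration gives a unique continuous solution. It also shows that $U\ge\underline U$ whenever $\underline U$ satisfies the integral relations with ``$\le$'' and has smaller boundary values, and the same holds with reversed inequalities. Constants solve \eqref{tele}, so $0\le U_\pm\le2$.

Let $\psi\in C^1$ vanish on $[0,k+\delta]$, be equal to $c_0\delta/k$ on $[k+2\delta,\infty)$, and satisfy $0\le\psi'\le2c_0/k$. Set
\[
\underline U_+=\psi(y),\qquad\underline U_-=\psi(y)+4\kappa\psi'(y)/y .
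\]
This pair satisfies the second equation in \eqref{tele}, and
\[
\partial_z\underline U_-=\frac{2z\psi'}{y}\ge\frac{z\psi'}{y}=\frac z{4\kappa}(\underline U_--\underline U_+).
\]
So it satisfies the integral relations with ``$\le$''. Moreover $\underline U_\pm\le c_0(1+8/k_0^2)$, while $1-\kappa$ is bounded from below on $\partial A\cap\{y\ge k_0\}$. For $c_0=c_0(k_0)$ small, the boundary values of $\underline U$ are thus smaller than those of $U$. Therefore
\begin{equation}\label{Ulower}
U_\pm\ge c_0\,\delta/k\qquad\text{where }y\ge k+2\delta .
\end{equation}
We extend $U_\pm$ by zero to $\{y\le k\}$, and by symmetry to $\{a<b\}$.

\medskip
\noindent\textbf{Step 2. Construction of $h$.}
Put $p=(U_++U_-)/2$ and $\ell=(U_+-U_-)/(2\kappa)$. Define on $(0,\infty)^2$
\[
M=\begin{pmatrix}p/a&\ell\\ \ell&p/b\end{pmatrix}\ \text{ in }B,\qquad
M=\theta(Y)\tilde f''(S)\begin{pmatrix}1&1\\1&1\end{pmatrix}\ \text{ in }A .
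\]
This matrix vanishes on $\{Y\le k\}$. In $B$, its rows are curl-free if and only if $p_b=a\ell_a$ and $p_a=b\ell_b$. In the coordinates $(y,z)$ these conditions read $p_z=\kappa\ell_z$ and $p_y=-\kappa\ell_y$. Since $\kappa_z=z/2$ and $\kappa_y=-y/2$, they are equivalent to \eqref{tele}, in the sense of distributions. The rows are also curl-free inside $A$.

On $\partial A$, the two one-sided limits of $M$ are $\theta(Y)$ times those of $D^2f$. Since $f\in C^1$, their tangential components agree. Hence $M=D^2h$ for a function $h\in C^{1,1}_{\rm loc}((0,\infty)^2)$, which we choose to vanish on the star-shaped set $\{Y\le k\}$. On $A$ we have $h_a=h_b$, so $h$ depends only on $S$ there. The bounds on $U_\pm$ and \eqref{pi} give
\[
a|h_{aa}|+\sqrt{ab}\,|h_{ab}|+b|h_{bb}|\le C .
\]
In particular $Dh$ grows at most logarithmically near the axes, and $h$ extends continuously to $\R_+^2$.

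\medskip
\noindent\textbf{Step 3. Proof of \eqref{hbounds}.}
Parametrize a ray from the origin by $s=a+b$, and let $\eta(s)$ be the value of $h$ along it. Then
\[
s^2\eta''(s)=\tfrac12(U_+z^2+U_-y^2)\ \text{ in }B,\qquad s^2\eta''(s)=\theta(Y)\,s^2\tilde f''(s)\ \text{ in }A .
\]
Since $y^2+z^2=2s$, we get $0\le s\eta''\le2$. By \eqref{Ulower} and \eqref{pi}, we also get $s\eta''\ge c\,\delta/k$ where $Y\ge k+2\delta$. The function $\eta$ vanishes where $Y\le k$, in particular for $s\le k^2$. Two integrations give the upper bound. If $Y=k+2\delta$ at $s_*$, they also give, for $s\ge s_*$,
\[
\eta(s)\ge c\,\frac\delta k\Big(s\log\frac s{s_*}-s+s_*\Big)\ge c\,\frac\delta k\big(\sqrt s-\sqrt{s_*}\big)^2 .
\]
The lower bound follows from \eqref{YLip}.

\medskip
\noindent\textbf{Step 4. Proof of \eqref{hineq}.}
Lemma \ref{lem:shift} applies to $h$. Since $V=-G$, it yields
\[
\int_\Om h^\ve(u_t)+\int_s^t\!\!\int_\Om G^{h^\ve}\cdot G=\int_\Om h^\ve(u_s),\qquad |G^{h^\ve}\cdot G|\le C|G|^2 .
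\]
By Lemma \ref{lem:E}, \eqref{away} and \eqref{YLip}, we have $q(u)\in H^1$ for a.e. time. By Fatou's lemma, it suffices to show that
\[
\liminf_{\ve\to0}G^{h^\ve}\cdot G\ge c\,\frac\delta k\,|\nabla q(u)|^2\qquad\text{a.e.}
\]
On $\{u\in A\}$ the limit is $\theta(Y)|G|^2$, and $|G|\ge r_0|\nabla S|/\sqrt S$. We conclude by \eqref{YLip}.

On $\{u\in B,\ \rho\mu>0\}$ we have
$G^{h^\ve}\to2(p\nabla r+\kappa\ell\nabla m,\ p\nabla m+\kappa\ell\nabla r)$.
By \eqref{G}, the limit of the product is
\[
2U_+(1+\kappa)|\nabla(r+m)|^2+2U_-(1-\kappa)|\nabla(r-m)|^2 .
\]
We conclude by \eqref{Ulower}, since $Y=|r-m|$ and $1-\kappa\ge c$ where $Y\ge k_0$.

On $\{\mu=0<\rho\}$ we have $\nabla m=0$ and $Y=r$. For small $\ve$ the product equals $4\frac\rho{\rho+\ve}\,p(\rho+\ve,\ve)|\nabla r|^2$, and \eqref{Ulower} applies again. The set $\{\rho=0<\mu\}$ is symmetric, and all terms vanish on $\{u=0\}$.
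\end{proof}

\subsection{De Giorgi iteration}

\begin{proof}[Proof of Theorem \ref{th:bound}]
If $Y(u_s)\le k$, then $h(u_s)=0$. By \eqref{hbounds} and \eqref{hineq}, $Y(u_t)\le k+2\delta$ for $t>s$ and for all small $\delta$. This proves the monotonicity.

For the estimate, we may start the solution at an arbitrary positive time. We can therefore assume that $F(u_0)<\infty$ and $\int_0^1\Slo<\infty$, and it suffices to consider times $T\le1$. For $K\ge1$ and $j\ge0$, set
\[
k_j=(2-2^{-j})K,\qquad\delta_j=2^{-j-3}K,\qquad t_j=(1-2^{-j-1})T .
\]
Let $h_j,q_j$ be the functions of Proposition \ref{prop:entropy} for $(k_j,\delta_j)$, with $k_0=1$. Let $X_j=\int h_j(u_{t_j})$. Then
\begin{equation}\label{DG}
\sup_{t_j\le t\le T}\int_\Om q_j(u_t)^2+\int_{t_j}^T\!\!\int_\Om|\nabla q_j(u)|^2\le C2^jX_j .
\end{equation}
The Gagliardo--Nirenberg inequality $\int q^{2+4/d}\le C\|q\|_{H^1}^2\|q\|_{L^2}^{4/d}$ gives
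\[
\int_{t_j}^T\!\!\int_\Om q_j(u)^{2+4/d}\le C(2^jX_j)^{1+2/d}.
\]
On $\{Y>k_{j+1}\}$ we have $Y\le2^{j+3}q_j$ and $S\le3Y^2$. So \eqref{hbounds} implies
\[
h_{j+1}\le CK^{-4/d}(2^jq_j)^{2+4/d}.
\]
Since $t\mapsto\int h_{j+1}(u_t)$ is non-increasing,
\[
X_{j+1}\le\frac{2^{j+2}}T\int_{t_j}^{t_{j+1}}\!\!\int_\Om h_{j+1}(u)\le\frac{C\Lambda^j}{TK^{4/d}}\,X_j^{1+2/d}
\]
for some $\Lambda=\Lambda(d)>4$. By induction, there is $c_1=c_1(\Om)>0$ such that $X_0\le c_1K^2T^{d/2}$ implies $X_j\le\Lambda^{-jd/2}X_0$ for all $j$. Then $2^jX_j\to0$, and \eqref{DG} gives $Y(u_T)\le2K$. In view of \eqref{hbounds}, we have proved
\begin{equation}\label{criterion}
2\int_\Om S_{T/2}\log_+\Big(\frac{S_{T/2}}{K^2}\Big)\le c_1K^2T^{d/2}\quad\Longrightarrow\quad\|S_T\|_{L^\infty}\le6K^2 .
\end{equation}

By \eqref{basic} and the decay of $F$, the integral in \eqref{criterion} is bounded in terms of $F(u_0)$. Hence
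\[
\mathcal N:=\sup_{0<T\le1}T^{d/2}\|S_T\|_{L^\infty}<\infty .
\]
Now take $K^2=\lambda T^{-d/2}$ with $\lambda\ge1$. Since $S$ has mass $2$, the left-hand side of the hypothesis in \eqref{criterion} is at most $4\log_+(2^{d/2}\mathcal N)$. Choosing $\lambda=1+4c_1^{-1}\log_+(2^{d/2}\mathcal N)$, we obtain
\[
\mathcal N\le6+24c_1^{-1}\log_+(2^{d/2}\mathcal N).
\]
So $\mathcal N$ is bounded by a constant which depends only on $\Om$.
\end{proof}

\section{Arbitrary initial data}\label{sec:measure}

We can now prove the existence theorem in its final form.

\begin{theorem}\label{th:main}
Let $d\ge1$, and let $\Om\subset\R^d$ be a bounded Lipschitz domain. For every $u_0\in\mathcal P(\overline\Om)^2$, there is a weak solution of \eqref{system} starting from $u_0$.

If $F(u_0)<\infty$, then every weak solution starting from $u_0$ is an EDI solution on each $[0,T]$, and \eqref{energy} also holds for $s=0$. If $u_0$ is bounded, every such solution satisfies $\|S_t\|_{L^\infty}\le\|S_0\|_{L^\infty}+2$ for all $t$.
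\end{theorem}

The proof uses the compactness of the set of all solutions.

\begin{lemma}\label{lem:compact}
Every sequence of weak solutions has a subsequence which converges in $X$, locally uniformly on $[0,\infty)$, to a weak solution.
\end{lemma}

\begin{proof}
By Theorem \ref{th:bound} and \eqref{basic}, every weak solution satisfies $F(u_t)\le C(1+\log_+(1/t))$. By \eqref{energy}, the same bound holds for $\int_t^\infty\Slo$. We apply the Cauchy--Schwarz inequality on the intervals $[2^{-j-1}t,2^{-j}t]$ and sum over $j$. For $t\le1$, this gives
\[
W(u_t,u_0)\le\int_0^t\sqrt{\Slo(u_{t'})}\dd t'\le C\sqrt{t\,(1+|\log t|)} .
\]
On each $[s,\infty)$ with $s>0$, the solutions are uniformly $\frac12$-H\"older continuous. By the Arzel\`a--Ascoli theorem, a subsequence $u^n$ converges locally uniformly to a curve $u$.

For a.e. $s>0$, Fatou's lemma gives $\liminf_n\Slo(u^n_s)<\infty$. For such $s$, Proposition \ref{prop:lsc} gives $F(u_s^n)\to F(u_s)$ along a further subsequence. Each $u^n$ satisfies \eqref{EDI} on $[s,T]$, with the kinetic term replaced by $\frac12\int_s^T|(u^n)'|^2$. All the terms on the left-hand side are lower semi-continuous. Choosing velocities as in the proof of Theorem \ref{th:JKO}, we see that $u$ is an EDI solution on $[s,T]$. By that theorem, $u$ solves \eqref{system} on $(s,T)$. Since $s$ can be taken arbitrarily small, $u$ is a weak solution.
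\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Approximate $u_0$ in $X$ by bounded densities. Theorem \ref{th:JKO} provides a weak solution for each of them, and Lemma \ref{lem:compact} provides one starting from $u_0$.

Now let $F(u_0)<\infty$, and let $u$ be any weak solution starting from $u_0$. We must show that $\int_0^1\Slo<\infty$. Adding the two equations and using \eqref{gradPi}, we find
\begin{equation}\label{sum}
\partial_tS=\Delta(S+P)
\end{equation}
with no flux, where $S+P\in L^2_tH^1_x$ locally for $t>0$. Let $(e_j)$ be an orthonormal basis of Neumann eigenfunctions, with eigenvalues $\lambda_j\ge0$. They are continuous on $\overline\Om$, by reflection and the De Giorgi--Nash theorem. We test \eqref{sum} with $e_j$ and integrate from time $0$. This gives $S_t=e^{t\Delta}S_0+R_t$, where
\[
\int_\Om R_te_j=-\int_0^t\lambda_je^{-\lambda_j(t-t')}\Big(\int_\Om P_{t'}e_j\Big)\dd t' .
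\]
By Young's inequality for convolutions,
\[
\int_0^T\|R_t\|_{L^2}^2\dd t\le\int_0^T\|P_t\|_{L^2}^2\dd t\le T|\Om| .
\]
The heat semigroup does not increase the integral of the convex function $s\log_+s$. Therefore $\frac1T\int_0^T\!\int_\Om S\log_+S$ stays bounded as $T\to0$. Since $F(u_t)$ is non-increasing for $t>0$, it is bounded, and \eqref{energy} gives $\int_0^1\Slo<\infty$.

So $u$ is admissible on each $[0,T]$, and Theorems \ref{th:chain}, \ref{th:JKO} and \ref{th:bound} apply from time $0$. The last assertion follows from $S-2\le Y^2\le S$.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{th:bound} cannot be improved. Take $\rho_0=\mu_0=\delta_{x_0}$ with $x_0\in\Om$. Test \eqref{sum} with a smooth function which equals $|x-x_0|^2$ near $x_0$, is positive elsewhere, and is constant near $\partial\Om$. This gives $\int|x-x_0|^2S_t\le Ct$. Half of the mass therefore lies in a ball of radius $C\sqrt t$, and $\|S_t\|_{L^\infty}\ge c\,t^{-d/2}$.
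\end{remark}

We finish by showing that uniqueness cannot be added to Theorem \ref{th:main}.

\begin{prop}\label{prop:nonunique}
Let $\Om=(-\frac18,\frac18)\times(0,1)^{d-1}$ and $\rho_0=\mu_0=2+\frac12\delta_0(x_1)$. There are infinitely many weak solutions starting from $(\rho_0,\mu_0)$.
\end{prop}

\begin{proof}
Approximate $4+\delta_0(x_1)$ by smooth functions $S_0^n(x_1)\ge4$ of mass $2$, constant near $x_1=\pm\frac18$. By \eqref{pi}, the equation $\partial_tS=\partial_1^2(S+\pi(S))$ is uniformly parabolic for $S\ge4$. With Neumann conditions it has smooth solutions $S^n\ge4$, and the pairs $(S^n/2,S^n/2)$ are weak solutions of \eqref{system} with values in $A$. Lemma \ref{lem:compact} gives a weak solution $(S/2,S/2)$ starting from $(\rho_0,\mu_0)$, with $S=S(t,x_1)\ge4$.

Let $M(t,x_1)=\int_{-1/8}^{x_1}S_t$. For $t>0$ we have $\partial_1M=S$ and $\partial_tM=\partial_1\Pi$, so $M$ is locally $H^1$ in $(t,x_1)$. For $\Gamma\in C_c^\infty((\frac12,\frac32))$ with $|\Gamma'|\le\frac14$, set
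\[
\rho=\big(\tfrac12+\Gamma'(M)\big)S=\tfrac12S+\partial_1\big(\Gamma(M)\big),\qquad\mu=S-\rho .
\]
Both densities have mass $1$ and are at least $1$. So $(\rho,\mu)$ takes values in $A$, and it has the same sum and the same slope as $(S/2,S/2)$. Moreover,
\[
\partial_t\rho=\partial_1\Big(\big(\tfrac12+\Gamma'(M)\big)\partial_1\Pi\Big)=\partial_1\Big(\frac\rho S\,\partial_1\Pi\Big)=\partial_1\big(\rho\,\partial_1f_a\big).
\]
The no-flux condition is preserved, because $\Gamma(M)$ vanishes near $x_1=\pm\frac18$. The equation for $\mu$ follows by subtraction.

As $t\to0$, $M(t,x_1)$ tends to a value in $[0,\frac12)\cup(\frac32,2]$ for each $x_1\ne0$. Hence $\Gamma(M)\to0$ in $L^1$, and $(\rho_t,\mu_t)\to(\rho_0,\mu_0)$. Finally, $M(t,\cdot)$ takes all values in $[0,2]$ when $t>0$, so different functions $\Gamma$ give different solutions.
\end{proof}

This example has infinite initial energy. Whether weak solutions are unique when $F(u_0)<\infty$ remains open.

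\end{document}
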